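\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\par\medskip\noindent #1\par\medskip\noindent}

\begin{document}

\title{Proof of the Pandey--Mehta Crossover\\ for Quantum Graphs with Random Vertex Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\bf Abstract\end{center}
\noindent
We prove that the smoothed form factor of a large quantum graph in a weak
magnetic field converges to the Pandey--Mehta function at all times, both
before and after the Heisenberg time. The level correlation functions of
every order converge as well. The vertex scattering matrices are drawn from
the circular orthogonal ensemble, while the graph, the bond lengths and the
vector potential are deterministic. The result covers the globally coupled
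graph and rapidly mixing regular graphs of large degree.

\section{Introduction}

The Bohigas--Giannoni--Schmit conjecture \cite{BGS} asserts that the levels
of a classically chaotic system are correlated like random matrix
eigenvalues. Quantum graphs are a standard testing ground for it \cite{KS}.
A weak magnetic field should move the statistics from the Gaussian
orthogonal ensemble (GOE) to the unitary one (GUE), along the family solved
by Pandey and Mehta \cite{PM}.

Building on Sieber and Richter \cite{SR} and on Berkolaiko, Schanz and
Whitney \cite{BSW}, Nagao and Saito \cite{NS} obtained the first two terms
of the crossover form factor for a globally coupled graph. They left open
which mixing condition is needed on other graphs. For chaotic flows, the
expansion was later carried to third order \cite{SN} and to all orders
\cite{NB}, and the oscillatory terms were found in \cite{SNMB}. For graphs
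in the pure symmetry classes there are supersymmetric derivations
\cite{GA,PW}. In these works the discarded orbit pairs or massive modes are
not rigorously controlled.

Proofs of universality exist for many Hermitian ensembles; see
\cite{BH,HHW,MPU} for recent work. Much less has been proved for quantum
graphs. Kottos and Schanz \cite{KSch} introduced graphs with random vertex
scattering matrices and found the random matrix form factor numerically.
For the complete graph with Haar unitary vertex matrices, Maltsev and Osman
\cite{MO} recently proved that linear statistics have the GUE variance in
windows containing many more than $B^{3/4}$ levels, where $B$ is the number
of directed bonds. This concerns only a vanishing fraction of the Heisenberg
time.

In this paper we prove universality for the random vertex model on the scale
of a single level spacing, throughout the crossover. We single out one vertex
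and regard the rest of the graph as a scatterer attached to it. This is the
scattering approach to quantization of Doron and Smilansky \cite{DS}.
Levels are then compared with eigenphases through their velocities, an idea
used for graphs by Berkolaiko and Winn \cite{BW}. The main work is to estimate
the delay time and the asymmetry of the scatterer, and to solve the
one-vertex problem that remains.

We now define the model. The graph has $N$ vertices, each with $d$
neighbours, and $B=Nd$ directed bonds $(j,l)$. There are no multiple bonds.
As in \cite{NS}, a vertex may be its own neighbour. The bonds carry lengths
$L_{jl}=L_{lj}$ and a vector potential $A_{jl}=-A_{lj}$, and we put
$a_{jl}=L_{jl}A_{jl}$. Let $P_j$ be the projection of $\mathbb C^B$ onto the
span of the basis vectors $e_{(j,l)}$ with first index $j$. The evolution
matrix at wave number $k$ is
\begin{equation}
U=\Sigma J,\qquad
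Je_{(j,l)}=e^{i(kL_{jl}+a_{jl})}e_{(l,j)},\qquad
\Sigma=\bigoplus_{j=1}^N\sigma_j ,
\end{equation}
where $\sigma_j$ acts on the range of $P_j$. The $\sigma_j$ are independent
and belong to the circular orthogonal ensemble (COE): $\sigma_j=w_jw_j^T$
with $w_j$ Haar distributed on $U(d)$. Replacing $a_{jl}$ by
$a_{jl}-\alpha_j+\alpha_l$ only conjugates $U$, so we choose the gauge
\begin{equation}\label{gauge}
\sum_l a_{jl}=0\quad\text{for all } j .
\end{equation}
Let $\Pi$ be the classical transition matrix, equal to $1/d$ between
neighbours and $0$ otherwise. We let $d\to\infty$ under the following
conditions, with $0<\kappa\le 1/4$ and $\lambda\ge0$ fixed. Here and below
$C$ and $c$ denote positive constants.
\begin{itemize}
\item[(A)] $N\le d^{1/\kappa}$, and for some $t_0\le d^{1/2-\kappa}$ we have
$\sum_l|(\Pi^{t_0})_{jl}-(\Pi^{t_0})_{j'l}|\le1/2$ for all $j,j'$.
\item[(B)] $|a_{jl}|\le CB^{-1/2}$ and $2\sum_{(j,l)}a_{jl}^2\to\lambda$.
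Unless $a=0$, also $N\le d^{2-\kappa}$.
\end{itemize}
The globally coupled graph has $d=N$ and $t_0=1$.

Take a diagonal matrix $\ell$ with $0<\ell_{jl}=\ell_{lj}\le C$ and
$\Tr\ell=B$. The \emph{levels} are the real solutions $x$, with multiplicity,
of
\begin{equation}
\det(1-Ue^{i\theta\ell})=0,\qquad \theta=2\pi x/B .
\end{equation}
For $\ell=1$ they are, up to sign, the unfolded eigenphases of $U$. For
$\ell\propto L$ they are the unfolded wave numbers of the graph, measured
from $k$.

\begin{theorem}
Assume {\rm(A)} and {\rm(B)}. The following hold uniformly in $k$ and in the
lengths.

{\rm(i)} For every $n$, the $n$-point correlation measure of the levels
converges vaguely to that of the Pandey--Mehta ensemble with parameter $\rho$
given by $8\pi^2\rho^2=\lambda$.

{\rm(ii)} For all $0<\tau_1<\tau_2<\infty$,
\begin{equation}\label{main}
\E\,\Bigl|\frac1{B^2}\sum_{\tau_1B\le t\le\tau_2B}|\Tr U^t|^2
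-\int_{\tau_1}^{\tau_2}K_\lambda(\tau)\,d\tau\Bigr|\to0,
\end{equation}
where
\begin{equation}\label{K}
K_\lambda(\tau)=\min(\tau,1)+\int_{\max(-1/2,\,1/2-\tau)}^{1/2}
\frac{x}{x+\tau}\,e^{-\lambda\tau(2x+\tau)}\,dx .
\end{equation}

If the $\sigma_j$ are instead Haar unitary, {\rm(A)} alone gives {\rm(i)}
and {\rm(ii)} with the GUE correlations and $K_\infty(\tau)=\min(\tau,1)$.
\end{theorem}

Since (\ref{main}) is uniform in $k$, it persists when $|\Tr U^t|^2$ is
averaged over $k$ at fixed vertex matrices, which is how the form factor is
defined in \cite{NS}. It therefore describes a typical individual graph.
For the globally coupled graph with $L_{jl}=1/2$ we have $\lambda=\lim bB$,
where $b=N^{-2}\sum_{j<l}A_{jl}^2$ is the parameter of \cite{NS}. Expanding
(\ref{K}) at fixed $\lambda\tau=bt$ gives
\begin{equation}
K_\lambda(\tau)=\tau+\tau e^{-bt}-2\tau^2e^{-bt}+O(\tau^3),
\end{equation}
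which is their formula. The theorem concerns typical vertex matrices. It
makes no claim about a prescribed choice, such as the discrete Fourier matrix
used in \cite{NS}.

\section{Scattering Theory}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the
Hilbert--Schmidt norm, and $\langle X\rangle=d^{-1}\Tr X$. An event holds
\emph{with overwhelming probability} (w.o.p.) if its complement has
probability $O(d^{-D})$ for every $D$. We write $\xi\prec\zeta$, or
$\xi=O_\prec(\zeta)$, if $|\xi|\le d^\gamma\zeta$ w.o.p.\ for every
$\gamma>0$. All estimates are uniform in the vertices and in the phases
$kL_{jl}$. By (A), union bounds over vertices are harmless.

We use two properties of a COE matrix $\sigma$. The first is \emph{phase
invariance}: $e^{i\phi}\sigma$ has the same law as $\sigma$. The second is
concentration of measure on $U(d)$ \cite{MM}. If $F(\sigma)$ has Lipschitz
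constant $L_F$ with respect to $\|\cdot\|_2$, then
\begin{equation}\label{conc}
\mathbb P(|F-\E F|>x)\le C\exp(-cdx^2/L_F^2).
\end{equation}

\step{(1) the average over one vertex}
Let $S,S',X,M$ be fixed $d\times d$ matrices with $\|S\|,\|S'\|\le1$. Put
$W_t=(\sigma S)^{t-1}\sigma$ and $R=(1-\sigma S)^{-1}$, and define $W_t'$ and
$R'$ with $S'$ in place of $S$.

\begin{lemma}\label{vertex}
If $\Tr X=0$, then
\begin{equation}\label{mean}
|\E\Tr(XW_tMW_t'^*)|\le \frac{Ct^2}{d}\|X\|_2
\bigl(\E\|W_tM\|_2^2+\E\|MW_t'^*\|_2^2\bigr)^{1/2}.
\end{equation}
Suppose that $\langle S^*S\rangle,\langle S'^*S'\rangle\le1-\delta$ with
$\delta\ge d^{-1/8}$, and put
\[
\mu=\delta^{-3}d^{-1/2}\min(\|X\|\,\|M\|_2,\ \|X\|_2\|M\|).
\]
Then $\|R\|\prec\delta^{-1}$, and
\begin{align}
\Tr(XR\sigma MR')&\prec\mu\quad\text{for every }X,\label{hol}\\
\Tr(XR\sigma M\sigma^*R'^*)&\prec\mu\quad\text{if }\Tr X=0.\label{iso}
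\end{align}
\end{lemma}

\begin{proof}
The COE is invariant under $\sigma\mapsto g\sigma g^T$ for $g\in U(d)$. With
$E_{jl}$ the matrix units, the derivation
\[
\partial_{jl}\sigma=E_{jl}\sigma+\sigma E_{lj},\qquad
\partial_{jl}\sigma^*=-\sigma^*E_{jl}-E_{lj}\sigma^*
\]
therefore has mean zero on polynomials. Let $Z$ be a product of fixed
matrices and factors $\sigma,\sigma^*$. The identity
$\sum_{j,l}\E\,\partial_{jl}(\sigma Z)_{jl}=0$ is the usual loop equation
\begin{align}
(d+1)\E\Tr(\sigma Z)={}&\sum_{Z=Z_1\sigma^*Z_2}
\E\bigl[\Tr Z_1\Tr Z_2+\Tr(Z_1Z_2^T)\bigr]\label{loop}\\
&-\sum_{Z=Z_1\sigma Z_2}
\E\bigl[\Tr(\sigma Z_1)\Tr(\sigma Z_2)+\Tr(\sigma Z_1\sigma Z_2^T)\bigr].
\nonumber
\end{align}
We apply it to $\sigma Z=W_tMW_t'^*X$.

In the first sum, $\|Z_1\|_2\le\|W_tM\|_2$ and $Z_2=(S'^*\sigma^*)^rX$ with
$0\le r<t$. The trace of $Z_2$ vanishes for $r=0$. For $r>0$ it has mean zero,
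and its $L^2$ norm is at most $Ct\|X\|_2d^{-1/2}$ by (\ref{conc}). Also
$|\Tr Z_1|\le d^{1/2}\|Z_1\|_2$.

In the second sum, $\sigma Z_1=(\sigma S)^r$ with $0<r<t$. Its trace has mean
zero and $L^2$ norm at most $Ct$. The trace norm of $Z_2$ is at most
$\|MW_t'^*\|_2\|X\|_2$. Each sum has at most $t$ terms, so the
Cauchy--Schwarz inequality gives (\ref{mean}).

Next let $m_t=\E\|(\sigma S)^t\|_2^2$. Taking
$X=S^*S-\langle S^*S\rangle$, $M=SS^*$ and $S'=S$ in (\ref{mean}), we get
\[
m_{t+1}\le(1-\delta)m_t+Ct^2d^{-1/2}m_t^{1/2}
\le(1-\delta/2)m_t+Ct^4/(\delta d).
\]
Hence $m_{T_0}\to0$ for $T_0=\lceil4\delta^{-1}\log d\rceil$. The function
$\|(\sigma S)^{T_0}\|$ has Lipschitz constant $T_0$, so it is at most $1/2$
w.o.p. On this event $\|R\|\le2T_0$, and cutting the geometric series of $R$
at $T=T_0\lceil\log^2d\rceil$ costs less than any power of $1/d$. The same
holds for $R'$.

After this truncation, each trace in (\ref{hol}) and (\ref{iso}) is a sum of
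$T^2$ monomials with Lipschitz constants at most
$2T\min(\|X\|\|M\|_2,\|X\|_2\|M\|)$. It thus differs from its mean by
$O_\prec(\mu)$. By phase invariance the mean is zero in (\ref{hol}). In
(\ref{iso}) only the $T$ terms of the form (\ref{mean}) survive, and they
contribute at most $CT^3\|X\|_2\|M\|_2/d\prec\mu$.
\end{proof}

\step{(2) open vertices}
For a set $I$ of vertices, put $P_I=\sum_{u\in I}P_u$ and
$\Sigma^I=(1-P_I)\Sigma$. Waves that reach $I$ now leave the graph. For
$|z|\le1$ define
\begin{equation}
\begin{gathered}
G^I=(1-z\Sigma^IJ)^{-1},\qquad H^I=G^I+G^{I*}-1,\\
\Psi^I=G^IP_I,\qquad S^I=zP_IJ\Psi^I .
\end{gathered}
\end{equation}
At a given $z$ on the unit circle, the inverse exists almost surely by phase
invariance. With $V=z\Sigma^IJ$ we have
$H^I=G^I(1-VV^*)G^{I*}=G^{I*}(1-V^*V)G^I$. Therefore
\begin{equation}\label{ward}
\Psi^I\Psi^{I*}\le H^I,\qquad (zJG^I)^*P_I(zJG^I)\le H^I,
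\end{equation}
with equality when $|z|=1$. Since $P_IG^I=P_I$, we have $P_IH^IP_I=P_I$. The
scattering matrix $S^I$ is thus a contraction, and it is unitary when
$|z|=1$.

For $u\notin I$ put
\[
Y_u=zP_uJG^{I\cup u},\quad \Phi_u=G^{I\cup u}P_u,\quad S_u=Y_uP_u,\quad
\delta_u^I=1-\langle S_u^*S_u\rangle .
\]
None of these depends on $\sigma_u$. The number $\delta_u^I$ is the fraction
of the flux emitted at $u$ that fails to return to $u$. With
$R_u=(1-\sigma_uS_u)^{-1}$, the resolvent identity gives
\begin{equation}\label{res}
P_u(G^I-1)=R_u\sigma_uY_u,\qquad G^IP_u=\Phi_uR_u .
\end{equation}
We can apply Lemma \ref{vertex} to $\sigma_u$, with the other vertices fixed,
once $\delta_u^I$ is bounded below.

\begin{lemma}\label{loss}
Assume {\rm(A)}. Let $z=1$, let $I$ be nonempty and of bounded size, and let
$u\notin I$. Then $\delta_u^I\ge1/10$ w.o.p.
\end{lemma}

\begin{proof}
We begin with two observations.

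First, let $v\in I$. By phase invariance, averaging the matrix $S_u$ for the
set $\{v\}$ over $\sigma_w$, $w\in I\setminus\{v\}$, gives the matrix $S_u$
for the set $I$. (At $z=1$, pass to the limit from $z<1$.) By convexity,
$\delta_u^I$ is at least the corresponding average of $\delta_u^{\{v\}}$.
Hence $\delta_u^{\{v\}}\ge\delta$ w.o.p.\ implies $\delta_u^I\ge\delta/2$
w.o.p.

Second, if $\|X\|_2=1$, then $1-d^{-1/2}\operatorname{Re}\Tr(XS_u(z))$ is
a nonnegative harmonic function in the unit disc. Applying Harnack's
inequality and minimizing over $X$, we get
\begin{equation}\label{harnack}
\delta_u^I(z')\ge\frac{1-z'}{4(1-z)}\,\delta_u^I(z),\qquad 0\le z\le z'<1 .
\end{equation}

Put $z_i=1-\frac12d^{-i\kappa/4}$. We show by induction on $i$ that
$\delta_u^{\{v\}}(z_i)\ge1/4$ w.o.p.\ for all $u\ne v$. For $i=0$ this follows
from Schwarz's lemma, which gives $\|S_u(z)\|\le|z|$. Assume it for $i-1$, and
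take $z=z_i$ and $I=\{u,v\}$. By the two observations,
$\delta_w^I\ge cd^{-\kappa/4}$ w.o.p.\ for all $w\notin I$.

Consider the wave $\Phi=G^IP_u$ emitted at $u$. Let $y_{(w,l)}$ be the
diagonal entries of $\Phi\Phi^*$, and define the outgoing and incoming fluxes
\[
y_w=\frac1d\sum_l y_{(w,l)},\qquad F_w=\frac{z^2}d\sum_j y_{(j,w)} .
\]
Then $y_{(u,l)}=1$ and $y_{(v,l)}=0$, and $y_w=F_w$ for $w\notin I$ because
$\sigma_w$ is unitary. Moreover $F_u=1-\delta_u^{\{v\}}$, and $F_u+F_v\le1$
because $S^I$ is a contraction.

For $w\notin I$ we have $P_w\Phi=R_w\sigma_wY_wP_u$, where $Y_wP_u$ is a block
of the contraction $S^{I\cup w}$. So (\ref{iso}) with $X=E_{ll}-1/d$ gives
\[
y_{(w,l)}-y_w\prec\varepsilon:=d^{3\kappa/4-1/2}.
\]
By (\ref{ward}), and by (\ref{hol}) with $S'=0$, we also have
$y_w\le1+2\operatorname{Re}\langle R_w\sigma_wS_w\rangle=1+o(1)$ w.o.p.

The vectors $y$ and $F$ differ only at $u$ and $v$, and there by at most $1$.
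The entries of $\Pi$ are at most $1/d$. Thus
$F=z^2\Pi F+O_\prec(\varepsilon)$ entrywise. Iterating $t_0$ times gives
\[
F=z^{2t_0}\Pi^{t_0}F+O_\prec(d^{-\kappa/4}).
\]
Since $0\le F_w\le1+o(1)$, condition (A) implies $F_u-F_v\le1/4+o(1)$. Hence
$F_u\le5/8+o(1)$ w.o.p., which completes the induction.

It remains to reach $z=1$. Write $S_u(z)=\sum_tz^tS^{(t)}$. Each entry is a
rational function of degree at most $B$ and is bounded by $1$ in the disc.
The area formula therefore gives $\sum_tt|S^{(t)}_{jl}|^2\le B$. By phase
invariance, the $S^{(t)}$ are orthogonal in $L^2$. Consequently
\[
\E\|S_u(1)-S_u(z_i)\|_2^2\le(1-z_i)d^2B .
\]
A large fixed $i$ makes this smaller than any given power of $1/d$. So
$\delta_u^{\{v\}}(1)\ge1/5$ w.o.p., and the first observation finishes the
proof.
\end{proof}

From now on $z=1$, and $I$ is nonempty and of bounded size. We use
(\ref{res}) and Lemmas \ref{vertex} and \ref{loss} at each vertex, and sum
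over the vertices. For every bounded deterministic diagonal matrix $X$, this
gives
\begin{equation}\label{basic}
\|\Psi^I\|^2\le\sum_w\|P_w\Psi^I\|^2\prec N,\qquad \Tr X(G^I-1)\prec N .
\end{equation}

\step{(3) the delay time}
Fix a vertex $o$, take $I=\{o\}$ and drop the superscript. Let primes refer
to a second choice $J'$ of the bond phases. Since
$\Psi=P_o+\Sigma^{\{o\}}J\Psi$, we have
$\Psi^*\Psi'=1+\Psi^*J^*(1-P_o)J'\Psi'$. Equivalently,
\begin{equation}\label{diff}
S^*S'-1=\Psi^*(J^*J'-1)\Psi' .
\end{equation}
Let $S(\theta)$ be the scattering matrix for $Je^{i\theta\ell}$. It is
meromorphic in $\theta$ and bounded on the real axis, hence analytic and
unitary there. By (\ref{diff}), the Wigner--Smith matrix is
$Q=-iS^*\partial_\theta S=\Psi^*\ell\Psi\ge0$. Since $\Tr Q=\Tr(\ell H)$,
(\ref{basic}) gives, for each real $\theta$,
\begin{equation}\label{Q}
\|Q\|\prec N,\qquad \Tr Q=B+O_\prec(N),\qquad \E\Tr Q\le B .
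\end{equation}
The last bound follows from (\ref{ward}) and Fatou's lemma, because $\E H=1$
for $|z|<1$.

\step{(4) the asymmetry caused by the field}
Let $S_s$, for $s\in\{-1,0,1\}$, be the scattering matrix at $o$ when $a$ is
replaced by $sa$. Thus $S_1=S$. Since $\Sigma$ is symmetric, $S_{-1}=S^T$.

\begin{lemma}\label{field}
Under {\rm(A)} and {\rm(B)}, $\|S-S^T\|_2^2\to2\lambda$ and $\|S-S^T\|\to0$ in
probability.
\end{lemma}

\begin{proof}
We may assume $a\neq0$. The diagonal matrix $\hat a=B^{1/2}a$ is bounded, and
its vertex blocks $\hat a_u$ are traceless by (\ref{gauge}). Let unprimed and
primed quantities belong to the fields $sa$ and $s'a$, and put
\[
\Xi_I=B^{-1}\|\Psi^{I*}\hat a\Psi'^I\|_2^2=B^{-1}\Tr(\hat aH^I\hat aH'^I).
\]
By (\ref{basic}), $\Xi_I\prec N\le d^2$.

To improve this, insert $H^I=1+\Gamma+\Gamma^*$ with $\Gamma=G^I-1$, and
likewise for $H'^I$. The constant term of the trace is $\Tr\hat a^2$. The
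linear terms are $O_\prec(N)$ by (\ref{basic}). By (\ref{res}), the quadratic
terms are the following two and their complex conjugates:
\begin{align*}
\Tr(\hat a\Gamma\hat a\Gamma'^*)&=\sum_{u\notin I}
\Tr\bigl[\hat a_uR_u\sigma_u(Y_u\hat aY_u'^*)\sigma_u^*R_u'^*\bigr],\\
\Tr(\hat a\Gamma\hat a\Gamma')&=\sum_{u\notin I}
\Tr\bigl[\hat a_uR_u\sigma_u(Y_u\hat a\Phi_u')R_u'
-\hat a_uR_u\sigma_uS_u\hat a_u\bigr].
\end{align*}
The two matrices in parentheses do not depend on $\sigma_u$. By (\ref{ward})
for the set $I\cup u$, their squared Hilbert--Schmidt norms are at most
$B\,\Xi_{I\cup u}$. By (\ref{hol}) and (\ref{iso}), each summand is therefore
$O_\prec(1+(N\Xi_{I\cup u})^{1/2})$. Using $N\le d^{2-\kappa}$, we obtain
\begin{equation}\label{rec}
\Xi_I-\Tr a^2\prec d^{-1}+d^{-\kappa/2}\max_{u\notin I}\Xi_{I\cup u}^{1/2}.
\end{equation}
If $\Xi_I\prec d^\beta$ with $\beta>0$ for all sets of bounded size, then
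(\ref{rec}) gives $\Xi_I\prec d^{\beta/2}$ for all of them. Hence
$\Xi_I\prec1$, and one more use of (\ref{rec}) gives
$\Xi_{\{o\}}=\Tr a^2+O_\prec(d^{-\kappa/2})$.

In (\ref{diff}) we have $J^*J'-1=i(s'-s)a+O(B^{-1})$. The remainder
contributes $O_\prec(B^{-1}Nd^{1/2})=O_\prec(d^{-1/2})$ in
Hilbert--Schmidt norm. Thus, in probability,
\begin{equation}\label{line}
\|S_s-S_{s'}\|_2^2\to(s-s')^2\lambda/2 .
\end{equation}
This proves the first claim.

For the second, let $Z_\pm=(S_1\pm S_{-1})/2$. The parallelogram law and
(\ref{line}) give
\[
\|Z_+-S_0\|_2^2=\tfrac12\|S_1-S_0\|_2^2+\tfrac12\|S_{-1}-S_0\|_2^2
-\|Z_-\|_2^2\to0 .
\]
By unitarity, $Z_-^*Z_-=S_0^*S_0-Z_+^*Z_+$. Hence
$\|Z_-\|^2\le2\|Z_+-S_0\|\to0$.
\end{proof}

\step{(5) reduction to a single vertex}
We need a moment bound for level counts. It follows from spectral averaging,
in the manner of Combes, Germinet and Klein \cite{CGK}.

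\begin{lemma}\label{count}
Let $\Sigma$ be a direct sum of independent COE matrices of total dimension
$D$, and let $\Omega$ be a fixed unitary matrix. The number $\mathcal N$ of
eigenphases of $\Sigma\Omega$ in an arc $\Delta$ satisfies
\[
\E\mathcal N^p\le \frac{D|\Delta|}{2\pi}\,\E(\mathcal N+2)^{p-1},
\qquad p=1,2,\dots
\]
\end{lemma}

\begin{proof}
For each coordinate $b$, the matrix
$V_\phi=e^{i\phi E_{bb}}\Sigma e^{i\phi E_{bb}}\Omega$ has the same law as
$V_0$. Its eigenphase velocities are expectation values of
$X_b=E_{bb}+\Omega^*E_{bb}\Omega\ge0$, and $\det V_\phi$ winds twice as $\phi$
runs over $[0,2\pi]$. Hence
$\int_0^{2\pi}\Tr[X_b1_\Delta(V_\phi)]\,d\phi=2|\Delta|$. Since $V_\phi-V_0$
has rank at most two, $\mathcal N$ changes by at most two. Therefore
\[
\E\bigl(\mathcal N^{p-1}\Tr[X_b1_\Delta(V_0)]\bigr)
\le\frac{|\Delta|}{\pi}\,\E(\mathcal N+2)^{p-1}.
\]
Summing over $b$ proves the claim, because $\sum_bX_b=2$.
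\end{proof}

By the levels of a $d\times d$ unitary matrix $V$ we mean the solutions $\xi$
of $\det(1-e^{2\pi i\xi/d}V)=0$. The number of levels of $\sigma\Omega$ in a
unit interval has bounded moments, uniformly in $\Omega$. The same is true
for the graph, because the eigenphases of $Ue^{i\theta\ell}$ have velocities
in $(0,C]$. These velocities sum to $B$. By phase invariance, both sets of
levels are therefore of mean density exactly one.

\begin{lemma}\label{reduce}
Assume {\rm(A)}. For every $n$, the difference between the $n$-point
correlation measures of the graph and of $\sigma_oS(0)$ tends vaguely to zero.
\end{lemma}

\begin{proof}
Put $V(\theta)=\sigma_oS(\theta)$. Then
\[
\det(1-Ue^{i\theta\ell})=\det(1-\Sigma^{\{o\}}Je^{i\theta\ell})\,
\det(1-V(\theta)).
\]
So each zero of the last factor gives a level of the graph, with
multiplicity. Choose the eigenphases $\gamma_j(\theta)$ and the orthonormal
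eigenvectors $\psi_j(\theta)$ of $V(\theta)$ analytically, with
$|\gamma_j(0)|\le\pi$. Then $\gamma_j'=\psi_j^*Q\psi_j$.

We first use the standard time-averaging argument of quantum ergodicity. Fix
$\theta$ and all vertex matrices except $\sigma_o$, and put
$X=Q-\langle Q\rangle$. By (\ref{mean}) with $M=SXS^*$,
\[
\E_{\sigma_o}\sum_j|\psi_j^*X\psi_j|^2
\le\E_{\sigma_o}\Bigl\|\frac1T\sum_{t=0}^{T-1}V^tXV^{-t}\Bigr\|_2^2
\le C\Bigl(\frac1T+\frac{T^2}d\Bigr)\|X\|_2^2 .
\]
Taking $T=\lceil d^{1/3}\rceil$ gives
$\E_{\sigma_o}\sum_j|\gamma_j'-\langle Q\rangle|\le Cd^{5/6}\|Q\|$. By
(\ref{Q}), w.o.p.\ this is $o(B)$ and $\Tr Q=B+o(B)$. The exceptional event
contributes $o(B)$ to $\E\Tr Q$, because $\E\Tr Q\le B$. As
$\sum_j|\gamma_j'-N|\le\Tr Q+B$, we conclude that
\begin{equation}\label{vel}
\E\sum_j|\gamma_j'(\theta)-N|=o(B)\quad\text{uniformly in }\theta .
\end{equation}

Fix $r>2$ and put
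\[
\xi_j=-\frac{d}{2\pi}\gamma_j(0),\qquad
\varepsilon_j=\frac d{2\pi}\int_{|\theta|\le2\pi r/B}|\gamma_j'-N|\,d\theta .
\]
The $\xi_j$ are the levels of $V(0)$ in one period, and
\[
\Bigl|\frac{d}{2\pi}\gamma_j(2\pi x/B)-(x-\xi_j)\Bigr|\le\varepsilon_j
\quad\text{for }|x|\le r .
\]
By (\ref{vel}), $\E\sum_j\varepsilon_j=o(d)$. Multiplying $\sigma_o$ by a
phase shifts the $\xi_j$ modulo $d$ and leaves the $\varepsilon_j$ unchanged.
Hence
\[
\E\sum_{j:\,|\xi_j|\le r}\varepsilon_j=\frac{2r}d\,\E\sum_j\varepsilon_j\to0 .
\]
Fix $0<\eta<1$. Each $j$ with $|\xi_j|\le r-1$ and $\varepsilon_j<\eta$
supplies its own level of the graph within distance $\eta$ of $\xi_j$. The
expected number of $j$ with $|\xi_j|\le r-1$ and $\varepsilon_j\ge\eta$ tends
to zero. Both processes have density one, so the expected number of unmatched
graph levels in $[-r+2,r-2]$ is at most $2\eta+o(1)$.

Since $r$ and $\eta$ are arbitrary, the sums of any $f\in C_c(\mathbb R^n)$
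over $n$-tuples of the two processes differ by $o(1)$ in probability. By
Lemma \ref{count}, they differ by $o(1)$ in mean.
\end{proof}

\section{Random Matrix Result: the Twisted COE}

The matrix $S(0)$ is independent of $\sigma_o$. By Lemmas \ref{field} and
\ref{reduce}, it remains to study $\sigma\Omega$, where $\sigma$ is a
$d\times d$ COE matrix and $\Omega$ is a deterministic unitary matrix with
\begin{equation}\label{hyp}
\|\Omega-\Omega^T\|\to0,\qquad\|\Omega-\Omega^T\|_2^2\to2\lambda .
\end{equation}
Berkolaiko and Booton \cite{BB} studied moments of fixed order for such
products when $\Omega$ is a permutation matrix. Here we need powers of order
$d$.

\step{(1) the mean of a character}
Let $\Lambda_0=\{-\frac{d-1}2,-\frac{d-3}2,\dots,\frac{d-1}2\}$. In Weyl's
formula, the irreducible representations $\mathcal R_\Lambda$ of $U(d)$ and
their characters $\chi_\Lambda$ are labelled by the $d$-element subsets
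$\Lambda$ of $\Lambda_0+\mathbb Z$. The trivial one is $\Lambda_0$, and complex
conjugation sends $\Lambda$ to $-\Lambda$.

The mean of $\mathcal R_\Lambda(\sigma)$ intertwines $\mathcal R_\Lambda(g)$
with $\mathcal R_\Lambda(\bar g)$, so it vanishes unless $\Lambda=-\Lambda$.
In that case
$\mathcal R_\Lambda(\bar g)=\Theta\mathcal R_\Lambda(g)\Theta$ for an
involution $\Theta$. Writing $\sigma=w\bar w^{-1}$ and using Schur's lemma, we
find
\begin{equation}\label{schur}
\E\chi_\Lambda(\sigma\Omega)=
\frac{\Tr\Theta\;\Tr(\Theta\mathcal R_\Lambda(\Omega))}{\dim\mathcal R_\Lambda}.
\end{equation}

Put $m=\lfloor d/2\rfloor$ and $h_i=i+\nu$ for $i\ge0$, where $\nu=1$ for odd
$d$ and $\nu=1/2$ for even $d$. The positive elements of $\Lambda_0$ are
$h_0,\dots,h_{m-1}$. Let those of $\Lambda$ be $l_0,\dots,l_{m-1}$. The
eigenvalues of $\Omega\bar\Omega$ are $e^{\pm i\vartheta_j}$, $1\le j\le m$,
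together with $1$ if $d$ is odd. Jantzen's twisted character formula (see
\cite{KLP}) states that
\begin{equation}\label{jantzen}
\Tr(\Theta\mathcal R_\Lambda(\Omega))
=\pm\frac{\det[\varphi(l_i\vartheta_j)]}{\det[\varphi(h_i\vartheta_j)]},
\qquad
\varphi=\begin{cases}\sin,&d\text{ odd},\\ \cos,&d\text{ even},\end{cases}
\end{equation}
with a sign independent of $\Omega$. Up to sign, the right side is a character
of $Sp(2m)$ at the angles $\vartheta_j$ when $d$ is odd. When $d$ is even it
is a character of $SO(2m+1)$ at the angles $\vartheta_j+\pi$. The shift by
$\pi$ arises because the automorphism in \cite{KLP} is
$g\mapsto w_0\bar gw_0^{-1}$, where $w_0$ is antidiagonal with alternating
signs and $w_0^2=(-1)^{d-1}$.

Let $\omega_\Lambda$ be (\ref{jantzen}) divided by its value at
$\vartheta=0$, and put
\[
\mathcal D=\prod_{i<j}\frac{l_i^2-l_j^2}{h_i^2-h_j^2},\qquad
\mathcal P=\prod_i\frac{l_i}{h_i}.
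\]
For even $d$ we have $(\Tr\Theta)^2=\mathcal D^2$ and
$\dim\mathcal R_\Lambda=\mathcal D^2\mathcal P$. For odd $d$ both acquire a
factor $\mathcal P^2$. In either case the character in (\ref{jantzen}) is
bounded by its dimension $|\mathcal D|\mathcal P$. Therefore
\begin{equation}\label{char}
\E\chi_\Lambda(\sigma\Omega)=\omega_\Lambda\prod_i\frac{h_i}{l_i},\qquad
|\E\chi_\Lambda(\sigma\Omega)|\le1 .
\end{equation}

\step{(2) the limit of large dimension}
Put $v_j=-\sin^2(\vartheta_j/2)$. Since
$\Omega-\Omega^T=(\Omega\bar\Omega-1)\Omega^T$, the assumption (\ref{hyp})
says that
\begin{equation}\label{vj}
\max_j|v_j|\to0,\qquad\sum_jv_j\to-\lambda/4 .
\end{equation}
We write $\omega(h,l)$ for $\omega_\Lambda$ when $\Lambda$ is obtained from
$\Lambda_0$ by replacing one pair $\pm h$ with a new pair $\pm l$.

\begin{lemma}\label{hook}
Uniformly in $h$ and in $l\le Cd$,
\[
\omega(h,l)=e^{-\lambda(l^2-h^2)/d^2}+o(1).
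\]
Suppose that a bounded number of pairs is replaced, and that the removed and
added positive numbers are at most $Cd$ and at mutual distances at least
$\eta d$, with $\eta>0$ fixed. Then, uniformly,
\begin{equation}\label{multi}
\omega_\Lambda=\exp\Bigl[-\frac{\lambda}{d^2}\sum_i(l_i^2-h_i^2)\Bigr]+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\varphi(l\vartheta)/\varphi(\nu\vartheta)$ to equal one at
$\vartheta=0$. In the variable $v=-\sin^2(\vartheta/2)$ it is the
hypergeometric polynomial
\[
p_l(v)=\sum_{r\ge0}g_rv^r\prod_{i<r}(l^2-h_i^2),\qquad
g_r=\frac1{r!\,(2\nu-\frac12)_r},
\]
where $(\cdot)_r$ is the rising factorial. This is a Newton interpolation
series in $l^2$. Taking divided differences inverts it:
\begin{equation}\label{inv}
g_rv^r=\sum_{k\le r}p_{h_k}(v)\prod_{i\le r,\,i\ne k}(h_k^2-h_i^2)^{-1}.
\end{equation}
Reduce $p_l$ modulo $\prod_j(v-v_j)$, and write the remainder as
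$\sum_{k<m}c_k(l)p_{h_k}$. Then
$\det[p_{l_i}(v_j)]/\det[p_{h_i}(v_j)]$ is, up to sign, the minor
$\det[c_k(l)]$ in which $h_k$ runs over the removed numbers and $l$ over the
added ones. When all $v_j$ vanish, $c_k(l)$ is the Lagrange polynomial
\begin{equation}\label{lagrange}
c_k^0(l)=\prod_{i<m,\,i\ne k}\frac{l^2-h_i^2}{h_k^2-h_i^2}.
\end{equation}

Let $s_{p,q}$ be the Schur polynomial of the hook $(p+1,1^q)$ in
$v_1,\dots,v_m$. By Cramer's rule, the remainder of $v^{m+p}$ is
$\sum_{q<m}(-1)^qs_{p,q}v^{m-1-q}$. We insert (\ref{inv}) and divide by
(\ref{lagrange}). This expresses $\omega(h_k,l)=c_k(l)/c_k^0(l)$ as
\begin{equation}\label{series}
1+(l^2-h_k^2)\sum_{p\ge0}\sum_{q=0}^{m-1-k}s_{p,q}\frac{g_{m+p}}{g_{m-1-q}}
\prod_{i=m}^{m+p-1}(l^2-h_i^2)\prod_{i=m-q}^{m-1}(h_i^2-h_k^2),
\end{equation}
a binomial formula of the type studied in \cite{OO}.

We have $g_{r+1}/g_r=[(r+1)(r+2\nu-\frac12)]^{-1}$. The coefficient of
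$s_{p,q}$ in (\ref{series}) is therefore at most $C^{p+q+1}$ in modulus. For
fixed $p,q$ it equals $(\alpha+\beta)\alpha^p\beta^q+o(1)$, where
$\alpha=l^2/m^2-1$ and $\beta=1-h_k^2/m^2$.

By (\ref{vj}), $\prod_j(1-x|v_j|)^{-1}$ stays bounded for every fixed $x>0$.
The complete and elementary symmetric polynomials of degree $r$ in the $|v_j|$
are thus at most $C_xx^{-r}$, and so $|s_{p,q}|\le C_x^2x^{-p-q-1}$. Taking $x$
large lets us pass to the limit term by term. All power sums of the $v_j$
beyond the first tend to zero, so
\[
s_{p,q}\to\frac{(-\lambda/4)^{p+q+1}}{(p+q+1)\,p!\,q!}.
\]
Hence
\[
\omega(h_k,l)=1+(\alpha+\beta)\int_0^{-\lambda/4}e^{(\alpha+\beta)s}ds+o(1)
=e^{-\lambda(\alpha+\beta)/4}+o(1),
\]
which is the first claim.

For several pairs, note that (\ref{lagrange}) is $(l^2-h_k^2)^{-1}$ times a
function of $l$ and a function of $k$. Therefore
\[
\omega_\Lambda=\det\Bigl[\frac{\omega(h,l)}{l^2-h^2}\Bigr]\Big/
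\det\Bigl[\frac1{l^2-h^2}\Bigr].
\]
Multiply all entries by $d^2$. The separation makes the entries bounded and
keeps the Cauchy determinant in the denominator away from zero. The limit of
$\omega(h,l)$ is a product of a row factor and a column factor, and
(\ref{multi}) follows.
\end{proof}

\step{(3) the form factor and the correlation functions}
By Weyl's formula, $\prod_{i=1}^n\Tr V^{t_i}$ is a sum over the $d^n$ ways of
adding each $t_i$ to an element of $\Lambda_0$. A term vanishes if two of the
resulting numbers coincide. Otherwise it is $\pm\chi_\Lambda(V)$, where
$\Lambda$ is the resulting set and the sign is that of the sorting permutation.

Take $n=2$ and $t_1=-t_2=t>0$. A symmetric set arises in three ways.
\begin{itemize}
\item Both shifts act on the same element. This contributes $d$.
\item The shifts exchange two elements. This contributes $-\max(d-t,0)$.
\item The pair $h,-h$ moves to $h+t,-h-t$, with $h\ne0$ and $h+t>(d-1)/2$.
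The sign is that of $h$.
\end{itemize}
By (\ref{char}) we obtain, for every unitary $\Omega$, the exact formula
\begin{equation}\label{exact}
\E|\Tr(\sigma\Omega)^t|^2=\min(t,d)+
\sum_{\substack{h\in\Lambda_0\setminus\{0\}\\ h+t>(d-1)/2}}
\frac h{h+t}\;\omega(|h|,h+t).
\end{equation}
Put $t=\tau d$ and $h=xd$. By Lemma \ref{hook}, the right side divided by $d$
tends to $K_\lambda(\tau)$, uniformly for bounded $\tau$.

For the higher correlations we compare with Dyson's Brownian ensemble
$\sigma W$. Here $W$ is an independent Brownian motion on $U(d)$, taken at the
time when
\[
\E\mathcal R_\Lambda(W)=\exp\Bigl[-\frac\lambda{2d^2}
\Bigl(\sum_{l\in\Lambda}l^2-\sum_{h\in\Lambda_0}h^2\Bigr)\Bigr].
\]
Its mean characters are given by (\ref{char}), with $\omega_\Lambda$ exactly
equal to the exponential in (\ref{multi}).

We use the exact solution of this ensemble by Pandey and Shukla \cite{PS}.
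Its unfolded correlation functions of all orders converge to those of Pandey
and Mehta. The latter are Pfaffians whose entries are constant multiples of
\begin{equation}\label{kernel}
\frac{\sin\pi r}{\pi r},\qquad
\int_0^\pi q\sin(qr)\,e^{2\rho^2q^2}dq,\qquad
\int_\pi^\infty\frac{\sin(qr)}q\,e^{-2\rho^2q^2}dq,
\end{equation}
where $r$ is a difference of two levels. Their form factor is (\ref{K}) with
$\lambda=8\pi^2\rho^2$ (compare Section 3 of \cite{NS}). Since (\ref{exact})
applies to $\sigma W$ as well, this identifies $\rho$.

Let $f_1,\dots,f_n$ have smooth, compactly supported Fourier transforms. By
Poisson summation, the product of their sums over the levels of $V$ is
\[
d^{-n}\sum_{|t_i|\le Cd}\ \prod_{i=1}^n\hat f_i(t_i/d)\Tr V^{t_i}.
\]
Expand this in characters, and consider a symmetric $\Lambda$ that differs
from $\Lambda_0$ by $q$ pairs. If $r$ distinct elements are shifted, they
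include the $2q$ removed ones, so they can be chosen in $O(d^{r-2q})$ ways.
Their destinations are then fixed up to a permutation, which leaves
$O(d^{n-r})$ choices of the $t_i$. The total coefficient of $\chi_\Lambda$ is
thus $O(d^{-2q})$.

There are $O(d^{2q})$ such sets, and only $O(\eta d^{2q})$ of them violate the
separation in Lemma \ref{hook}. For those we use the bound in (\ref{char}),
and for the others we use (\ref{multi}). The means for $V=\sigma\Omega$ and
$V=\sigma W$ then differ by $O(\eta)+o(1)$, with $\eta$ arbitrary. By Lemma
\ref{count} and approximation, the same holds for all continuous test
functions of rapid decay. So $\sigma\Omega$ has the Pandey--Mehta correlations
in the limit.

Now take $\Omega=S(0)$. By Lemma \ref{field}, (\ref{hyp}) holds in
probability, and by Lemma \ref{count} the conditional correlation sums are
uniformly bounded. Lemma \ref{reduce} then proves part (i) of the theorem.

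For part (ii) take $\ell=1$ and a real $f\in C_c^\infty(0,\infty)$. Poisson
summation gives
\begin{equation}\label{avg}
\frac1{B^2}\sum_tf(t/B)|\Tr U^t|^2=\frac1B\sum_{j=0}^{B-1}Z_j,\qquad
Z_j=\sum_{x\in[j,j+1)}\sum_{x'}\hat f(x-x'),
\end{equation}
where $x$ and $x'$ run over the levels. The sequence $Z_j$ has period $B$ and
is stationary by phase invariance. By (i) and Lemma \ref{count}, its mean and
its covariances at fixed distances converge to the Pandey--Mehta values. The
limiting mean is $\int fK_\lambda$, by (\ref{exact}).

The functions (\ref{kernel}) vanish as $r\to\infty$. The Pfaffians therefore
factorize for distant groups of levels, and the limiting covariances tend to
zero with the distance. Hence the variance of $r^{-1}\sum_{0\le j<r}Z_j$ tends
to zero when $d\to\infty$ and then $r\to\infty$. The quantity (\ref{avg}) is
an average of shifts of this block mean, so its variance is no larger. Thus
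(\ref{avg}) converges to $\int fK_\lambda$ in $L^2$. Approximating the
indicator of $[\tau_1,\tau_2]$ from above and below gives (\ref{main}). The
convergence is uniform in $k$ and the lengths, because these were allowed to
depend arbitrarily on $d$.

Finally, suppose that the vertex matrices are Haar unitary. Then (\ref{loop})
holds with $d$ in place of $d+1$ and without the transposed terms. The proofs
of Lemmas \ref{vertex}, \ref{loss}, \ref{count} and \ref{reduce} are
otherwise unchanged. The matrix $\sigma_oS(0)$ is now itself Haar unitary, so
the limit is the sine process, and (ii) follows as above. This completes the
proof of the theorem.

To summarize, the local spectrum of the graph is asymptotically that of one
vertex matrix multiplied by the scattering matrix of the remainder. The
magnetic field enters only through the asymmetry of that scattering matrix.
This yields the whole Pandey--Mehta form factor and all higher correlations,
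under the explicit conditions (A) and (B). Graphs of bounded degree and graphs
with prescribed vertex matrices are not reached by this argument.

\end{document}
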